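\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ppoly}{\ensuremath{{\sf P/poly}}\xspace}
\newcommand{\Circuit}{\ensuremath{{\sf Circuit}}\xspace}
\newcommand{\SAT}{\ensuremath{{\sf SAT}}\xspace}
\newcommand{\E}{\mathop{\mathrm{E}}}

\begin{document}

\title{A sharp threshold for learning from\\ witnessing circuit lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pich (2020) derived learning algorithms from protocols which query a small circuit and then name an unqueried input on which it fails to compute a given function $H$. His protocols have $\log n$ rounds and must succeed with probability $1-3/n^3$. We determine how much success is needed. For circuits of polynomial size $s$ with $n$ inputs, the threshold per round is
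$$\frac12-(1\pm o(1))\sqrt{\frac{s\ln s}{2^{n+1}}}.$$
Above the threshold, witnessing for any $H$ yields natural proofs and learning algorithms. Below it, witnessing exists unconditionally for almost every $H$. In particular, one round with success probability $1/2$ already implies learning. The result allows polynomially many rounds, needs no bound on the number of protocols, and gives learners with confidence 1 and inverse polynomial error. The proof uses channel simulation to turn a small circuit for a random-looking function into a small circuit which looks like a noisy copy of $H$.
\end{abstract}

\section{Introduction}

Many proofs of circuit lower bounds contain an algorithm, and the algorithm can be more surprising than the lower bound. The best known example is that of natural proofs. Razborov and Rudich \cite{RR} showed that they break pseudorandom generators, and Carmosino, Impagliazzo, Kabanets and Kolokolova \cite{CIKK} showed that they give learning algorithms. Oliveira and Santhanam \cite{OS} obtained learning already from the absence of non-uniform pseudorandom function families. See \cite{GNO} for a recent survey.
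\medskip

Pich \cite{P} considered another kind of constructivity, suggested by bounded arithmetic. A \emph{witnessing protocol} has oracle access to a circuit $D$ with $n$ inputs which is supposed to compute a function $H$. In each round it makes queries and proposes an input which it has not queried. It wins if $D$ errs on one of these inputs. The main theorem of \cite{P} is as follows. Let $d\ge2$ and $k\ge1$. Suppose there are $2^{O(n)}$ protocols of size $2^{O(n)}$ with $\log n$ rounds such that, on every distribution of circuits of size $n^{10dk}$, one of them wins with probability $1-3/n^3$. Then circuits of size $n^{dk}$ with $n^d$ inputs are learnable by circuits of size $2^{O(n)}$, with confidence $2^{-O(n^2)}$ and error $1/2-2^{-O(n^2)}$.

The proof follows Kraj\'i\v{c}ek \cite{K} in fixing a frequent sequence of proposed inputs. This method has since produced unprovability results in bounded arithmetic \cite{PS,LO,JT}. We know of no later work weakening the assumption of the learning theorem.

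\subsection{Our contribution}

\noindent{\bf Learning from witnessing above a threshold.} Say that a $t$-round protocol has \emph{rate} $p$ if it fails with probability at most $(1-p)^t$. Let $h$ be the binary entropy function, and for circuits of size $s$ define $p_\lambda<1/2$ by
$$(1-h(p_\lambda))\,2^n=\lambda\, s\log s .$$
Our main result, Theorem \ref{t:main}, derives learning from rate $p_\lambda$, for any constant $\lambda<1$ and any $H$. It improves \cite[Theorem 1]{P} in both its assumption and its conclusion.

\begin{itemize}
\item \emph{Success probability.} With $\log n$ rounds, failure probability $1/n$ suffices in place of $3/n^3$. With one round, a success probability slightly below $1/2$ suffices. For circuits of size close to $2^n/n$, a small constant suffices.
\item \emph{Rounds.} Learners of size $2^{O(n)}$ follow from $O(n)$ rounds, and learners of size $2^{O(t)}$ from $t\ge n$ rounds, provided $s\ge t^3$. The number of protocols is unrestricted.
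\item \emph{Accuracy.} Under the assumption of \cite{P} we get confidence 1 and error $n^{-7dk}$, still with size $2^{O(n)}$. The standard boosting described in \cite{P} would cost size $2^{O(n^2)}$.
\item \emph{Circuit size.} To learn circuits of size $\sigma$ with $m$ inputs up to error $\epsilon$ in size $2^{O(n)}$, it is enough to witness errors of circuits of size $O(n(\sigma+m^2)/\epsilon)$.
\end{itemize}

\noindent{\bf The threshold is sharp.} For each constant $\lambda>1$ and almost every $H$, rate $p_\lambda$ is attained by protocols which make no queries, cf. Theorem \ref{t:sharp}. So the constant 1 in the condition $\lambda<1$ cannot be raised without proving outright that \Ppoly is learnable in subexponential size. For $H$ hard on average we also get an amplification: rate $p_\lambda$ with $\lambda<1$ against all polynomial sizes implies success probability $1-n^{-k}$ in a single round, cf. Corollary \ref{c:equiv}.
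\medskip

\noindent{\bf {\em The method and its relation to earlier work.}} We do not fix a sequence of proposed inputs. On a random function, every $t$-round protocol fails with probability at least $2^{-t}$. A protocol which fails noticeably less often on small circuits is therefore a distinguisher, and \cite{OS} applies. This observation already covers the assumption of \cite{P}, but it gives nothing at rate $1/2$ or below.

To go further we replace the random function by a noisy copy of $H$. The difficulty is that $H$ is arbitrary, so a small circuit cannot add noise to it. Instead we compress the noisy copy by rejection sampling from a shared random table, as in the reverse Shannon theorem \cite{BSST,HJMR}. The resulting message has about $\lambda s\log s$ bits, and Lupanov's method \cite{Lup} stores it in about $\lambda s$ gates. If the table has a small circuit, then so does the decompressed function. These tools are known. Their combination in Lemma \ref{l:noisy}, and the threshold which it yields, are to our knowledge new.

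The Min-Max step follows \cite{LY,OS,S}. The last step, from a natural property to a learner, is the theorem of \cite{CIKK}. We include a proof because we need explicit, nearly linear bounds on the loss in circuit size.

\section{Preliminaries}

Logarithms are binary. Circuits use a fixed basis of gates of fan-in at most two which contains $\wedge,\vee,\neg$. Size is the number of gates, and $\Circuit[s]$ denotes the functions with circuits of size at most $s$. We identify functions with their truth tables and binary strings with integers. By Shannon's counting argument, for $s\ge n$ there are at most $2^{s\log s+O(s)}$ functions with $n$ inputs in $\Circuit[s]$, cf. \cite{J}.

Put $\kappa(p)=1-h(p)$. This function decreases from 1 to 0 on $[0,1/2]$. Since $h$ is concave and $h(0)=0$, it is subadditive, so
\begin{equation}\label{e:step}
\kappa(p)-\kappa(p+2^{-n})\le h(2^{-n})\le (n+2)2^{-n}\qquad\text{for } 0\le p\le 1/2-2^{-n}.
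\end{equation}
If $0<\lambda s\log s\le 2^n$, let $p_\lambda=p_\lambda(n,s)\in[0,1/2)$ be the solution of $2^n\kappa(p_\lambda)=\lambda s\log s$. Taylor expansion at $1/2$ gives, for constant $\lambda$ and $s\log s=o(2^n)$,
$$p_\lambda=\frac12-(1+o(1))\sqrt{\frac{\lambda s\ln s}{2^{n+1}}}.$$
If $\lambda<1$ and $s\le 2^n/n$, then $\kappa(p_\lambda)\le\lambda$. In this case $p_\lambda$ is at least a positive constant depending only on $\lambda$.

The \emph{$q$-noisy copy} of $H$ is the random function which differs from $H$ on each input independently with probability $q$.

\begin{definition}[Natural property \cite{RR}]
An $S$-natural property of functions with $\nu$ inputs, useful against $\Circuit[s]$, is a circuit of size at most $S$ with $2^\nu$ inputs which accepts at least a $1/S$ fraction of all truth tables and rejects all functions in $\Circuit[s]$.
\end{definition}

\begin{definition}[Learning]
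A class of functions with $m$ inputs is learnable by circuits of size $T$ up to error $\epsilon$ with confidence 1 if there is an oracle circuit of size $T$ which, given any $f$ in the class as its oracle, outputs a circuit agreeing with $f$ on at least a $1-\epsilon$ fraction of $\{0,1\}^m$. Its membership queries are non-adaptive if they do not depend on $f$.
\end{definition}

\begin{definition}[Witnessing, cf. \cite{P}]
Fix a function $H$ with $n$ inputs. A $t$-round protocol $W$ consists of oracle circuits $W_1,\dots,W_t$, and its size is their total size. It runs on a function $D$ with $n$ inputs as follows. In round $i$, the circuit $W_i$ receives the history so far, queries $D$, possibly adaptively, and outputs a candidate $x_i$. The bits $D(x_i)$ and $H(x_i)$ are then added to the history. A candidate is \emph{new} if it has been neither queried nor proposed before. The protocol succeeds if $D(x_i)\ne H(x_i)$ for some new candidate $x_i$, and it fails otherwise.

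A family $\mathcal W$ of protocols \emph{witnesses errors of $\Circuit[s]$ with failure probability $\phi$} if, for each distribution on circuits of size at most $s$ with $n$ inputs, some $W\in\mathcal W$ fails with probability at most $\phi$.
\end{definition}

\section{Learning from witnessing above the threshold}

In the following theorem, one parameter $u$ bounds both the number of rounds and the logarithm of the size of the protocols. The setting of \cite{P} is $u=O(n)$.

\begin{theorem}[Learning from witnessing]\label{t:main}
For each $\lambda\in(0,1)$ there is a constant $C$ such that the following holds for all sufficiently big $n$. Let $n\le u$, $u^3\le s\le 2^n/n$ and $1\le t\le u$. Let $H$ be any Boolean function with $n$ inputs. Assume that some family of $t$-round protocols, each of size at most $2^u$, witnesses errors of $\Circuit[s]$ with failure probability $(1-p_\lambda)^t$. Then:
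\begin{itemize}
\item[1.] For some $\nu\le Cu$, there is a $2^{Cu}$-natural property of functions with $\nu$ inputs, useful against $\Circuit[s/C]$.
\item[2.] Whenever $m,\sigma\ge1$ and $\epsilon\in(0,1)$ satisfy $Cu(\sigma+m^2)\le\epsilon s$, circuits of size $\sigma$ with $m$ inputs are learnable by circuits of size $2^{Cu}$ with non-adaptive membership queries, confidence 1, up to error $\epsilon$.
\end{itemize}
\end{theorem}

To recover \cite[Theorem 1]{P}, in which each round has size $2^{Kn}$, take $\lambda=1/2$, $u=(K+1)n$, $s=n^{10dk}$ and $t=\log n$. The assumption holds because $3/n^3\le2^{-t}\le(1-p_\lambda)^t$. Part 2 then applies with $m=n^d$, $\sigma=n^{dk}$ and $\epsilon=n^{-7dk}$.

At the other end of the range, let $p\in(0,1/2)$ and $1-h(p)<\alpha\le1$ be constants, and let $s=\alpha2^n/n$. Then $p\ge p_\lambda$ for some constant $\lambda<1$ and all big $n$. Hence one-round protocols of size $2^{O(n)}$ with success probability $p$ give \emph{polynomial-size} learners for \Ppoly, by taking $n=O(\log m)$.

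If the family is small, as it is in \cite{P}, the bound on the number of rounds comes for free.

\begin{corollary}\label{c:rounds}
Let $K\ge1$ and $\lambda\in(0,1)$ be constants, $n^4\le s\le 2^n/n$ and $1\le t\le s/2n$. Assume that a family of at most $2^{Kn}$ $t$-round protocols of size at most $2^{Kn}$ witnesses errors of $\Circuit[s]$ with failure probability $(1-p_\lambda)^t$. Then $t=O(n)$, and the conclusions of Theorem \ref{t:main} hold with $u=O(n)$.
\end{corollary}

\begin{proof}
Define a function $D_W$ while running a protocol $W$ on it. An input first met as a query gets the value 0. An input $x$ first met as a candidate gets the value $H(x)$. All other inputs get 0. Then $W$ fails on $D_W$. Since $D_W$ has at most $t$ ones, it has a circuit of size $n+tn\le s$.

Choose $W$ uniformly from the family and consider the resulting distribution of $D_W$. On this distribution, every protocol in the family fails with probability at least $2^{-Kn}$. Hence $2^{-Kn}\le(1-p_\lambda)^t\le2^{-p_\lambda t}$, and Theorem \ref{t:main} applies with $u=\lceil Kn/p_\lambda\rceil=O(n)$.
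\end{proof}

The rest of this section proves Theorem \ref{t:main}.

\subsection{Small circuits for noisy functions}

We first need to store a table with the optimal leading constant. This is Lupanov's construction \cite{Lup}, applied to several outputs at once.

\begin{lemma}[Tables]\label{l:table}
Let $M=Lr$ and $L\ge(\log M)^3$. Every map $T:\{0,\dots,L-1\}\to\{0,1\}^r$ is computable by a circuit of size $(1+o(1))M/\log M$, as $M\to\infty$.
\end{lemma}

\begin{proof}
Put $\ell=\log M$ and $d=\lfloor\ell-3\log\ell\rfloor$, and let $Y$ be the power of two in $[\ell^2,2\ell^2)$. Write the argument as $zY+y$, where $y<Y$ and $z<Z=\lceil L/Y\rceil$. Extend $T$ by zeros to all such pairs. The indicators of all values of $y$ and of $z$ take $O(Y+Z)=o(M/\ell)$ gates.

Split the range of $y$ into $\lceil Y/d\rceil$ intervals of length at most $d$. Compute every Boolean function of $y$ whose support lies in one interval. Each nonzero one costs at most one further $\vee$, so this takes $O(2^dY/d)=O(M/\ell^2)$ gates.

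For a fixed value $z_0$ and a fixed output bit $i$, the function $y\mapsto T(z_0Y+y)_i$ is a disjunction of $\lceil Y/d\rceil$ of these functions. Take its conjunction with the indicator of $z=z_0$, and then the disjunction over $z_0$. For all $r$ output bits together, this costs at most
$$rZ(\lceil Y/d\rceil+1)\le\frac MY\Big(1+\frac YL\Big)\Big(\frac Yd+2\Big)=(1+o(1))\frac M\ell$$
gates.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}[Noisy copies]\label{l:noisy}
Fix $\lambda\in(0,1)$. Let $n$ be sufficiently big, $n\le u$, $u^3\le s\le2^n/n$ and $q=p_\lambda-2^{-n}$. For each $H$ with $n$ inputs there are $\nu=O(u)$ and a map $G\mapsto D_G$, from functions with $\nu$ inputs to functions with $n$ inputs, such that:
\begin{itemize}
\item[(a)] the map is computable on truth tables by a circuit of size $2^{O(u)}$;
\item[(b)] if $G\in\Circuit[(1-\lambda)s/4]$, then $D_G\in\Circuit[s]$;
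\item[(c)] if $G$ is uniformly random, then $D_G$ is within statistical distance $2^{-3u}$ of the $q$-noisy copy of $H$.
\end{itemize}
The implicit constants depend only on $\lambda$.
\end{lemma}

\begin{proof}
Let $N=2^n$, $\beta=(1-\lambda)/4$ and $\kappa=\kappa(q)$. We have $q\ge q_0$ for a constant $q_0>0$ depending only on $\lambda$. By (\ref{e:step}), $N\kappa=(1+o(1))\lambda s\log s$. Set
$$r_0=\Big\lceil\frac{5u}{(\beta q_0)^2}\Big\rceil,\quad B=\Big\lceil\frac{r_0}{\kappa}\Big\rceil,\quad L=\Big\lceil\frac NB\Big\rceil,\quad r=\lceil(1+2\beta)(r_0+1)\rceil,\quad\Gamma=2^{(1+\beta)B\kappa}.$$
Then $r_0\le B\kappa\le r_0+1$, so
\begin{equation}\label{e:gamma}
\Gamma2^{-r}\le2^{-\beta r_0}\le2^{-5u}.
\end{equation}
Further, $N/B=(1+o(1))\lambda s\log s/r_0=\Omega(s^{2/3})$. Since $(1+2\beta)\lambda\le1-2\beta$, the number $M=Lr$ satisfies
\begin{equation}\label{e:M}
s\le M=(1+2\beta+o(1))\lambda s\log s\le(1-2\beta+o(1))s\log s .
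\end{equation}
In particular, $B\le N$, $M\le N$ and $L\ge(\log M)^3$ for big $n$.
\medskip

\noindent\emph{The map.} Let $\nu=r+n+2$, and view $G$ as an array $G(i,x)$ with rows $i<2^r$ and columns $x<4N$. For $j<L$, let block $j$ be the set of columns $I_j=\{jB,\dots,(j+1)B-1\}$. Reserve $r$ further columns for each block. There is room for this, as $LB+Lr\le3N$. Put $H(x)=0$ for $x\ge N$. Row $i$ determines, for each block $j$, the string
$$e_{j,i}=(G(i,x)\oplus H(x))_{x\in I_j}\in\{0,1\}^B,$$
and a number $U_{j,i}<2^r$ written in the reserved columns.

For $e\in\{0,1\}^B$ of Hamming weight $|e|$, define
$$\Lambda(e)=(2q)^{|e|}(2-2q)^{B-|e|},\qquad A(e)=\begin{cases}\lfloor2^r\Lambda(e)/\Gamma\rfloor&\text{if }\Lambda(e)\le\Gamma,\\0&\text{otherwise.}\end{cases}$$
Block $j$ \emph{accepts} row $i$ if $U_{j,i}<A(e_{j,i})$. Let $i_j$ be the first row which it accepts, or 0 if there is none. Define
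$$D_G(x)=G(i_{\lfloor x/B\rfloor},x)\qquad\text{for }x<N.$$
Property (a) holds because we can hardwire the truth table of $H$ and the value of $A$ on each weight.
\medskip

\noindent\emph{Proof of (b).} Compute $j=\lfloor x/B\rfloor$ with $O(n^2)=o(s)$ gates. By Lemma \ref{l:table} and (\ref{e:M}), the map $j\mapsto i_j$ takes at most $(1-2\beta+o(1))s$ gates. One evaluation of $G$ takes at most $\beta s$ gates. The total is at most $s$.
\medskip

\noindent\emph{Proof of (c).} Let $\mu(e)=2^{-B}\Lambda(e)$. This is the distribution of $B$ independent bits, each equal to 1 with probability $q$. Under $\mu$, the variable $\ln\Lambda$ is a sum of $B$ independent terms of mean $\kappa\ln2$. Each term ranges over an interval of length $\ln\frac{1-q}q\le\frac{1-2q}q$. By Pinsker's inequality $(1-2q)^2\le2\kappa\ln2$, so the square of this length is at most $2\kappa\ln2/q^2$. Hoeffding's inequality now gives
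\begin{equation}\label{e:tail}
\Pr_\mu[\Lambda>\Gamma]\le\exp\Big(-\frac{2(\beta B\kappa\ln2)^2}{B\cdot2\kappa\ln2/q^2}\Big)=2^{-\beta^2q^2B\kappa}\le2^{-5u}.
\end{equation}

For random $G$, all $e_{j,i}$ and $U_{j,i}$ are uniform and independent. Fix a block $j$. The probability that $e_{j,i}=e$ and row $i$ is accepted equals $\omega(e)/\Gamma$, where $\omega(e)=2^{-B}\Gamma2^{-r}A(e)$. We have $\omega\le\mu$ pointwise. By (\ref{e:gamma}) and (\ref{e:tail}), the total mass of $\omega$ satisfies
$$|\omega|\ge1-\Pr_\mu[\Lambda>\Gamma]-\Gamma2^{-r}\ge1-2\cdot2^{-5u}.$$
Conditioned on some row being accepted, $e_{j,i_j}$ has distribution $\omega/|\omega|$. This distribution and $\mu$ both dominate $\omega$, so their statistical distance is at most $1-|\omega|$. The probability that no row is accepted is
$$(1-|\omega|/\Gamma)^{2^r}\le\exp(-2^{5u}/2)\le2^{-5u}.$$
Thus $e_{j,i_j}$ is within distance $3\cdot2^{-5u}$ of $\mu$.

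The blocks are independent, and $D_G\oplus H$ consists of the first $N$ bits of the concatenation of the strings $e_{j,i_j}$. The distance in (c) is therefore at most $3L2^{-5u}\le2^{-3u}$.
\end{proof}

\subsection{Natural properties from witnessing}

\begin{proof}[Proof of Theorem \ref{t:main}, part 1]
Write $p=p_\lambda$, $q=p-2^{-n}$ and $\Delta=2^{-2u}$. By the Min-Max theorem there is a distribution on the family such that, on each $D\in\Circuit[s]$, a protocol drawn from it fails with probability at most $(1-p)^t$. Draw a list of $O(s\log s/\Delta^2)=2^{O(u)}$ protocols independently from this distribution. For an arbitrary function $D$ with $n$ inputs, let $\phi(D)$ be the fraction of the list which fails on $D$. By Hoeffding's inequality and a union bound, we can fix the list so that
\begin{equation}\label{e:easy}
\phi(D)\le(1-p)^t+\Delta/3\qquad\text{for all }D\in\Circuit[s].
\end{equation}
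The value $\phi(D)$ is computable from the truth table of $D$ by a circuit of size $2^{O(u)}$.

\begin{claim}\label{claim:noise}
Every $t$-round protocol fails on the $q$-noisy copy of $H$ with probability at least $(1-p)^t+\Delta$.
\end{claim}

Condition on the history up to the moment when $x_i$ is proposed. If $x_i$ is new, the history does not involve the noise bit at $x_i$, so round $i$ succeeds with probability $q$. If $x_i$ is not new, the round does not succeed. Hence all rounds fail with probability at least $(1-q)^t$. Finally,
$$(1-q)^t-(1-p)^t\ge(p-q)(1-p)^{t-1}\ge2^{-n-t}\ge\Delta .$$
This proves the claim.
\medskip

Take the map $G\mapsto D_G$ from Lemma \ref{l:noisy}, and let $P$ accept $G$ if and only if
$$\phi(D_G)>(1-p)^t+\Delta/3 .$$
By (a), $P$ has size $2^{O(u)}$. By (b) and (\ref{e:easy}), $P$ rejects every $G\in\Circuit[(1-\lambda)s/4]$. By (c) and Claim \ref{claim:noise},
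$$\E_G[\phi(D_G)]\ge(1-p)^t+\Delta-2^{-3u}\ge(1-p)^t+2\Delta/3 .$$
Since $\phi\le1$, it follows that $P$ accepts at least a $\Delta/3$ fraction of all $G$.
\end{proof}

\noindent{\bf Comparison to other relaxations of largeness.} Lemma \ref{l:noisy} also extends the natural proofs barrier directly. With the parameters of that lemma, suppose that a circuit $P'$ of size $2^u$ rejects $\Circuit[s]$ and accepts the $q$-noisy copy of \emph{some} $H$ with probability at least $2^{-u}$. Then $G\mapsto P'(D_G)$ is a $2^{O(u)}$-natural property useful against $\Circuit[\Omega(s)]$. Largeness for biased random functions, which is the case of constant $H$, is considered in \cite{LSTU}. In the other direction, Chow \cite{Chow} shows that lowering the density required under the uniform distribution can evade the barrier.

\subsection{Learning from natural properties}

The next lemma is a quantitative form of the theorem of \cite{CIKK}. The proof combines the generator of Nisan and Wigderson \cite{NW} with an algorithmic version of Levin's proof of the XOR lemma \cite{Lev}. The use of the XOR lemma to amplify learners goes back to Boneh and Lipton \cite{BL}.

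\begin{lemma}\label{l:learn}
There is an absolute constant $c$ with the following property. Let $S\ge2^\nu\ge2$, and let $P$ be an $S$-natural property of functions with $\nu$ inputs, useful against $\Circuit[s_0]$. Suppose that $m,\sigma\ge1$ and $\epsilon\in(0,1)$ satisfy $c(\sigma+m^2)\log S\le\epsilon s_0$. Then circuits of size $\sigma$ with $m$ inputs are learnable by circuits of size $S^c$ with non-adaptive membership queries, confidence 1, up to error $\epsilon$.
\end{lemma}

\begin{proof}
Since $P$ accepts some function, $s_0=O(2^\nu)$. So $\sigma,m,1/\epsilon\le S$ if $c$ is big enough. If $m\le\nu$, we query the whole truth table. Assume $m>\nu$. We let the target $f$, and truth tables, take values in $\{\pm1\}$. Put
$$\eta=\epsilon/2,\qquad\gamma=1/(2S^2),\qquad k=\lfloor(8/\eta)\log(1/\gamma)\rfloor+1=O(\epsilon^{-1}\log S).$$

\noindent\emph{The generator.} Let $\ell=\lceil\log(m/\nu)\rceil$. Fix matrices $A_1,\dots,A_m\in\mathbb F_2^{\ell\times\nu}$ such that, for all $x\ne x'$, fewer than $4\nu$ indices $j$ satisfy $A_jx=A_jx'$. Such matrices exist. Indeed, random ones violate the condition for a given nonzero difference $x-x'$ with probability at most $\binom m{4\nu}(\nu/m)^{4\nu}\le(e/4)^{4\nu}<2^{-\nu}$.

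A seed $w$ consists of bits $w_{i,j,z}$ for $1\le i\le k$, $1\le j\le m$ and $z\in\mathbb F_2^\ell$. For $x\in\{0,1\}^\nu$ put
$$w|_{i,x}=(w_{i,j,A_jx})_{j=1}^m,\qquad G_w(x)=\prod_{i=1}^kf(w|_{i,x}).$$
For fixed $w$, the function $G_w$ has a circuit of size $O(k(\sigma+m\ell\nu+m2^\ell))$. Since $\ell\nu\le2m$ and $2^\ell\le2m$, this is $O(k(\sigma+m^2))\le s_0$. Hence $P$ rejects every $G_w$.
\medskip

\noindent\emph{A weak predictor for the product.} Let $w$ and a truth table $\rho$ be uniformly random. For $0\le x\le2^\nu$, let $T_x$ agree with $G_w$ on positions below $x$ and with $\rho$ elsewhere. Put $\pi_x=\Pr[P(T_x)=1]$. Then $\pi_0\ge1/S$ and $\pi_{2^\nu}=0$. Conditioning on $\rho(x)=G_w(x)$ shows that $\pi_{x+1}=\E[P(T_x)(1+\rho(x)G_w(x))]$. So for uniformly random $x<2^\nu$,
\begin{equation}\label{e:hybrid}
\E[-\rho(x)P(T_x)G_w(x)]=(\pi_0-\pi_{2^\nu})/2^\nu\ge2\gamma .
\end{equation}

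The learner chooses at random $x$, $\rho$, and all bits of $w$ outside the strings $y_i=w|_{i,x}$. This makes $-\rho(x)P(T_x)\in\{-1,0,1\}$ a function $Q(y_1,\dots,y_k)$ of the remaining bits. For $x'\ne x$, the string $w|_{i,x'}$ contains fewer than $4\nu$ of these bits. Thus $k2^{5\nu}$ non-adaptive queries give all values of $f$ needed to build a circuit of size $poly(S)$ for $Q$. By (\ref{e:hybrid}), with probability at least $\gamma$ over the learner's choices,
\begin{equation}\label{e:corr}
\E_y\Big[Q(y)\prod_{i=1}^kf(y_i)\Big]\ge\gamma .
\end{equation}

\noindent\emph{From the product to $f$.} For a tuple $a$ of at most $k$ strings from $\{0,1\}^m$, let $\mu(a)$ be the expectation in (\ref{e:corr}) conditioned on $y$ starting with $a$. The learner draws a sample $Y$ of random $k$-tuples and a sample $Z$ of random strings, and queries $f$ on all strings occurring in them. Let $\hat\mu(a)$ be the empirical version of $\mu(a)$, in which the coordinates after $a$ are taken from the tuples in $Y$.

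There are at most $2^{mk+1}$ tuples $a$. By Hoeffding's inequality and a union bound, samples of size $poly(S)$ therefore satisfy both of the following with probability at least $1/2$:
\begin{itemize}
\item[(i)] $|\hat\mu(a)-\mu(a)|\le\eta\gamma/16$ for all $a$;
\item[(ii)] for each $a$ of length less than $k$, if the set $\{z:\mu(a,z)>(1+\eta/4)\mu(a)\}$ has density at least $\eta\gamma/4$, then it meets $Z$.
\end{itemize}
Let $a^0$ be empty, and let $a^{i+1}=(a^i,z)$, where $z\in Z$ maximizes $\hat\mu(a^i,z)$. For $i<k$ define the hypothesis
$$g_i(z)=\mathrm{sign}\big(f(z)\,\hat\mu(a^i,z)\big),\qquad\text{where }\mathrm{sign}(0)=1.$$
Each term of $\hat\mu(a^i,z)$ contains the factor $f(z)$, which cancels. So the learner can build a circuit of size $poly(S)$ for $g_i$ from the values it has queried.

\begin{claim}\label{claim:xor}
If (\ref{e:corr}), (i) and (ii) hold, then some $g_i$ has error at most $\eta$.
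\end{claim}

Suppose not, and let $i<k$ be such that $\theta=\mu(a^i)\ge\gamma$. Whenever $\mu(a^i,z)\ge\theta/2$, condition (i) gives $\hat\mu(a^i,z)>0$, and so $g_i(z)=f(z)$. Hence $\mu(a^i,z)<\theta/2$ on a fraction $\alpha>\eta$ of all $z$. Let $\zeta$ be the fraction of $z$ with $\mu(a^i,z)>(1+\eta/4)\theta$. As $\mu\le1$,
$$\theta=\E_z[\mu(a^i,z)]\le\alpha\theta/2+(1-\alpha)(1+\eta/4)\theta+\zeta\le(1-\eta/4)\theta+\zeta .$$
Thus $\zeta\ge\eta\gamma/4$. By (ii) and (i),
$$\mu(a^{i+1})\ge(1+\eta/4)\theta-\eta\gamma/8\ge(1+\eta/8)\theta .$$
By (\ref{e:corr}) and induction, $\mu(a^k)\ge2^{\eta k/8}\gamma>1$, which is impossible. This proves the claim.
\medskip

\noindent\emph{Confidence.} One run of the procedure produces a hypothesis of error at most $\epsilon/2$ with probability at least $\gamma/2$. Make $poly(S)$ independent runs. Estimate the errors of all hypotheses to within $\epsilon/4$ on $poly(S)$ fresh random inputs, and output the best one. There are only $2^{poly(S)}$ targets, and the polynomials can be chosen so that the probability of ending with error above $\epsilon$ is smaller than the reciprocal of this number. Some fixing of the random choices then works for every target. All queries are determined by these choices, and the learner has size $poly(S)$.
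\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part 2]
Let $C_1\ge1$ be a constant for which part 1 holds. Apply Lemma \ref{l:learn} with $S=2^{C_1u}$ and $s_0=s/C_1$. Both parts then hold with $C=cC_1^2$.
\end{proof}

\section{Witnessing below the threshold}

Below the threshold, witnessing needs no algorithmic idea.

\begin{theorem}[Unconditional witnessing]\label{t:sharp}
Fix $\lambda>1$. Let $n$ be sufficiently big, $s\ge n^3$ and $\lambda s\log s\le2^n$. For all but a $2^{-s}$ fraction of the functions $H$ with $n$ inputs, the following holds for every $t\ge1$. There is a family of $2^{O(n+t)}$ $t$-round protocols of size $O(tn)$, making no queries, which witnesses errors of $\Circuit[s]$ with failure probability $(1-p_\lambda)^t$.
\end{theorem}

\begin{proof}
Put $p=p_\lambda$ and $p'=p+2^{-n}$. By (\ref{e:step}), $\kappa(1/2-2^{-n})\le(n+2)2^{-n}<\kappa(p)$, so $p'<1/2$. By (\ref{e:step}) again, $2^n\kappa(p')\ge\lambda s\log s-n-2$.

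A Hamming ball of relative radius $p'$ contains at most a $2^{-2^n\kappa(p')}$ fraction of all truth tables. So the fraction of $H$ within relative distance $p'$ of $\Circuit[s]$ is at most
$$2^{s\log s+O(s)-\lambda s\log s+n+2}\le2^{-s}.$$

Fix any other $H$. For each $D\in\Circuit[s]$, the probability that $t$ independent random inputs contain no error of $D$ is at most
$$(1-p')^t\le(1-p)^t-2^{-n-t}.$$
Draw $O(4^{n+t}s\log s)$ such $t$-tuples. By Hoeffding's inequality and a union bound, we can fix them so that, for every $D\in\Circuit[s]$, at most a $(1-p)^t$ fraction of them contain no error of $D$. Regard each tuple as a protocol. If it contains an error, then the first occurrence of that input is a new candidate, and the protocol succeeds. By averaging, for each distribution on $\Circuit[s]$ some tuple fails with probability at most $(1-p)^t$.
\end{proof}

Thus for $\lambda>1$ the assumption of Theorem \ref{t:main} is true, with $t=1$, $u=O(n)$ and $s=n^k$ for every $k\ge4$. Extending the theorem to such $\lambda$ would give subexponential-size learners for \Ppoly unconditionally. By \cite{RR}, it would also rule out pseudorandom generators of subexponential security.

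Some bound on $t$ in Corollary \ref{c:rounds} is needed for the same reason. If $t=\lceil2s\log s\rceil\le2^n$, then by counting, for almost every $H$, the single protocol which proposes the first $t$ inputs never fails.
\medskip

\noindent{\bf Comparison to anticheckers.} For a specific $H$ such as \SAT, the argument of Lipton and Young \cite{LY} shows that the leading term $1/2$ is still right, as long as $H$ is hard in the worst case. Suppose that under some distribution on $\Circuit[s]$, we have $\Pr[D(x)=H(x)]>1/2+\delta$ for every $x$. Then a majority of $O(n/\delta^2)$ sampled circuits computes $H$. So if $H$ has no circuit of size $O(sn/\delta^2)$, every distribution has an input on which the probability of agreement is at most $1/2+\delta$. Conditioning on agreement and repeating gives protocols without queries whose failure probability is $(1/2+\delta)^t$.
\medskip

\noindent{\bf Witnessing from learning.} The following converse is \cite[Lemma 1]{P}. Let $\alpha<1$ and $n^k\le2^{\alpha n}\le2^n/2n$. Suppose that no circuit of size $2^{\alpha n}$ agrees with $H$ on a $1-1/n$ fraction of inputs. If circuits of size $n^k$ with $n$ inputs are learnable by circuits of size $2^{\alpha n}$ with confidence 1 up to error $\epsilon$, then a family of one-round protocols of size $2^{O(n)}$ witnesses errors of $\Circuit[n^k]$ with failure probability $2\epsilon n$. Together with Theorem \ref{t:main}, this gives a characterisation of learning.

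\begin{corollary}\label{c:equiv}
Fix $\lambda,\alpha\in(0,1)$. Suppose that for all big $n$, no circuit of size $2^{\alpha n}$ agrees with $H_n$ on a $1-1/n$ fraction of inputs. The following are equivalent.
\begin{itemize}
\item[1.] There is $a\ge1$ such that, for each $k\ge1$ and all big $n$, a family of protocols of size $2^{n^a}$ with $t\le n^a$ rounds witnesses errors of $\Circuit[n^k]$ for $H_n$ with failure probability $(1-p_\lambda(n,n^k))^t$.
\item[2.] For each $k\ge1$, each $\delta>0$ and all big $m$, circuits of size $m^k$ with $m$ inputs are learnable by circuits of size $2^{m^\delta}$ with confidence 1 up to error $m^{-k}$.
\item[3.] For each $k\ge1$ and all big $n$, a family of one-round protocols of size $2^{O(n)}$ witnesses errors of $\Circuit[n^k]$ for $H_n$ with failure probability $n^{-k}$.
\end{itemize}
\end{corollary}

\begin{proof}
To get 2 from 1, apply Theorem \ref{t:main} with $n=\lceil m^{\delta/2a}\rceil$, $u=n^a$ and $s$ a sufficiently big power of $n$. To get 3 from 2, apply the converse above with $\epsilon=n^{-k-2}$. Finally, 3 implies 1 with $a=2$ and $t=1$, because $n^{-k}\le1/2\le1-p_\lambda$.
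\end{proof}

\section{Concluding remarks and open problems}

\noindent{\bf The critical window.} Theorems \ref{t:main} and \ref{t:sharp} leave open what happens for $\lambda=1\pm o(1)$. Settling this appears to require finer estimates of the number of functions in $\Circuit[s]$.
\medskip

\noindent{\bf Explicit functions.} Theorem \ref{t:main} holds for every $H$, but its second-order term is shown to be optimal only for almost every $H$. Does an even lower rate imply learning when $H=\SAT$?
\medskip

\noindent{\bf Many rounds.} When $t$ is much bigger than $n$ and the family of protocols is unrestricted, our learner has size $2^{O(t)}$. The reason is that it has to detect an event of probability about $2^{-t}$. Is this dependence on $t$ necessary?
\medskip

\noindent{\bf White-box access.} Claim \ref{claim:noise} runs a protocol on a function which has no small circuit, so oracle access is essential. Our results say nothing about protocols which see a description of $D$. As explained in \cite{P}, that is the case relevant to the provability of lower bounds in bounded arithmetic.

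\end{document}
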